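\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\depth}{depth}

\title{Vetoes from Truncated Ballots:\\ The Metric Distortion of Top-$k$ Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how good a winner a deterministic voting rule can guarantee when each voter ranks only her top $k$ of $m$ alternatives. With complete rankings, the optimal metric distortion is $3$. \citet{Kempe20a} left open the optimal distortion for truncated rankings. Recent work on fallback bargaining leads to the answer for $k\le 0.38m$, but for longer ballots it leaves the range from $\max\{3,2m/k-1\}$ to $2+\sqrt5$.

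We introduce a veto core for truncated ballots that, like the core of \citet{CGP+26}, is defined relative to a chosen yardstick on sets of alternatives. It yields a rule with distortion at most $\max\{2m/k-1,\ 1+2\sqrt{3-k/m},\ 1+2\psi\}$, where $\psi\approx1.4656$ is the real root of $\psi^3=\psi^2+1$.

As $m-k\to\infty$, we prove matching lower bounds for $1/2\le k/m\le3/4$ and for $k/m\ge0.853$, and lower bounds within $0.06$ for all remaining ballot lengths. In particular, the optimal distortion for almost complete ballots is $3.9311\ldots$ rather than $3$. This refutes a conjecture of \citet{AFP22} and a conjecture of \citet{SZ26}.
\end{abstract}

\section{Introduction}

Ranked ballots are rarely complete. New York City lets voters rank five candidates, and San Francisco lets them rank ten. On deliberation platforms, where the alternatives are statements and may number in the hundreds, nobody can be asked to order all of them. Whoever designs such a process has to pick a ballot length, and should know what is lost by stopping there.

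\emph{Metric distortion} \citep{ABE+18} is a standard way to measure this loss. Voters and alternatives lie in an unknown metric space, and voters prefer closer alternatives. A rule has distortion $D$ if the average distance from the voters to its winner is always within a factor $D$ of the best possible. With complete rankings, the optimal distortion of a deterministic rule is $3$ \citep{GHS20}. The rules known to achieve it are based on vetoes. They select from the proportional veto core of \citet{Moulin81}, with each alternative weighted by its share of first places \citep{KK22,KK23}.

What happens when voters rank only $k$ of the $m$ alternatives? Write $D(m,k)$ for the optimal distortion. \citet{Kempe20a} proved that $D(m,k)$ is at least $2m/k-1$ and at most $O(m/k)$, and left the gap open. \citet{AFP22} conjectured that the argument for complete rankings extends to truncated ones, which would give $D(m,k)\le4m/k-1$. The optimal distortion would then approach $3$ as $k/m$ approaches $1$.

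The difficulty is that a veto is cast from the bottom of a ranking, and the bottom is the part that a truncated ballot omits. \citet{CGP+26} study the veto core under a different lack of information. In their definition, an alternative is ruled out by a single \emph{blocking pair}, consisting of a coalition and a set of alternatives, and the size of the set is measured by a yardstick that the designer chooses. In this paper,
\begin{quote}
we choose a yardstick that can be read off truncated ballots, and use the resulting veto core to determine how the optimal distortion depends on the ballot length.
\end{quote}

\subsection{Our Contributions}

Let $\rho=k/m$ and $\rho_0=(3-\sqrt5)/2\approx0.382$. Let $\psi=1.46557\ldots$ be the real root of $\psi^3=\psi^2+1$, and let $\rho_1=3-\psi^2\approx0.852$. Our results are stated in terms of the continuous function
\[
\Lambda(\rho)=
\begin{cases}
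1/\rho-1 & \text{if } 0<\rho\le\rho_0,\\
\sqrt{3-\rho} & \text{if } \rho_0\le\rho\le\rho_1,\\
\psi & \text{if } \rho_1\le\rho\le1.
\end{cases}
\]

\subsubsection*{Upper Bounds}
We prove that $D(m,k)\le1+2\Lambda(k/m)$ for all $m$ and $k$ (Theorem~\ref{thm:upper}). For $\rho\le\rho_0$ this equals Kempe's lower bound. That range is a short step from work of \citet{FP26}, as we explain below, and our contribution is the range $\rho>\rho_0$. We also show that a random sample of $O(\frac mk\,\epsilon^{-2}\log(m/\delta))$ ballots gives the same guarantee up to a factor $1+\epsilon$, with probability $1-\delta$.

\subsubsection*{Lower Bounds}
We improve the lower bound for every fixed $\rho\in(\rho_0,1)$. The new bounds match our upper bound asymptotically on $[1/2,3/4]$ and on $[\rho_1,1)$. For example, the optimal distortion tends to $1+\sqrt{10}$ when voters rank half of the alternatives, and to $4$ when they rank three quarters. It tends to $1+2\psi=3.9311\ldots$ whether they rank $86\%$ or $99.9\%$. Distortion $3$ is impossible as soon as $13$ alternatives are left off each ballot.

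Table~\ref{tab:results} summarizes the results. In two short intervals of $\rho$ we do not determine the optimum exactly, and a gap of less than $0.06$ remains.

\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\toprule
Ballot fraction & From earlier work & Our upper bound & Tightness\\
\midrule
$0<\rho\le\rho_0$ & $2/\rho-1$ & $2/\rho-1$ & exact\\
$\rho_0<\rho<1/2$ & $[\,2/\rho-1,\ 2+\sqrt5\,]$ & $1+2\sqrt{3-\rho}$ & within $0.06+o(1)$\\
$1/2\le\rho\le3/4$ & $[\,3,\ 2+\sqrt5\,]$ & $1+2\sqrt{3-\rho}$ & within $o(1)$\\
$3/4<\rho<\rho_1$ & $[\,3,\ 2+\sqrt5\,]$ & $1+2\sqrt{3-\rho}$ & within $0.06+o(1)$\\
$\rho_1\le\rho<1$ & $[\,3,\ 2+\sqrt5\,]$ & $1+2\psi$ & within $o(1)$\\
\bottomrule
\end{tabular}
\caption{Bounds on $D(m,k)$, where $o(1)$ refers to $m-k\to\infty$. The second column includes the upper bound that follows from the analysis of \citet{FP26}.}
\label{tab:results}
\end{table}

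\subsection{Related Work}

\citet{Kempe20a} proved $2m/k-1\le D(m,k)\le79m/k$. The upper bound was lowered to $12m/k$ with the tools of \citet{Kempe20b}, and then to $6m/k+1$ by \citet{AFP22}. Recently, \citet{SZ26} determined $D(m,2)$ for all $m$. They showed that for $k\le2$ only $2m$ simple ``polar'' metrics matter, and conjectured that these metrics also determine the worst case for larger $k$.

The closest work to our upper bound is by \citet{FP26}. They prove a distortion bound of $\max\{\frac{2-\beta}{\beta},\frac{3-\beta}{1-\beta}\}$ for an approval protocol with threshold $\beta$, and extend their analysis to the fallback bargaining rules of \citet{BK01}. Fallback bargaining with quota $\beta\le k/m$ never looks past position $k$, so their analysis leads to $D(m,k)\le\max\{2m/k-1,\,2+\sqrt5\}$. We treat this bound, rather than $6m/k+1$, as the state of the art. Our rule runs fallback bargaining \emph{inside} a veto core, and it is this restriction that takes the guarantee below $2+\sqrt5$.

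From \citet{CGP+26}, who consider neither distortion nor top-$k$ ballots, we take the idea of analyzing sampling by fixing one witness for each bad alternative. Their blocking condition, like ours, measures sets of alternatives by a yardstick. Weighted veto cores and their link to distortion go back to \citet{KK23}.

Our analysis also owes much to work on tournament rules, which see the vote share in every pairwise contest. \citet{MW19} obtained distortion $2+\sqrt5$ from a covering relation with one threshold, and Proposition~\ref{prop:inside} is a covering argument of this kind. \citet{CRTW25} obtained $3.9312$ from a relation with two thresholds; see \citet{LW26} for later progress. Their constant is our $1+2\psi$, and the comparison through an intermediate alternative in Lemma~\ref{lem:main} is modeled on their argument. Their rule cannot be run in our setting, since truncated ballots do not reveal pairwise vote shares. Finally, we use the biased metrics of \citet{CR22} and \citet{CRWW24}, which \citet{SZ26} adapted to top-$k$ ballots.

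\section{Model}

Let $N$ be a finite set of voters and $M$ a set of $m$ alternatives. Each voter submits an ordered list of $k$ distinct alternatives, where $1\le k\le m$. We write $a\succeq_v b$ if $a=b$, or if $v$ lists $a$ and does not list $b$ earlier. This relation is a partial order, and two alternatives are comparable whenever $v$ lists at least one of them.

Probabilities and expectations refer to a uniformly random voter, so $\Pr[T]=|T|/|N|$ for $T\subseteq N$. Let $p(a)$ be the fraction of voters who list $a$. Since $\sum_a p(a)=k$, some alternative has $p(a)\ge\rho=k/m$.

A pseudometric $d$ on $N\cup M$ is \emph{consistent} with the ballots if $a\succeq_v b$ implies $d(v,a)\le d(v,b)$. Let $\cost_d(a)=\E[d(v,a)]$. The \emph{distortion} $\dist(a)$ is the least $D$, possibly infinite, such that $\cost_d(a)\le D\cost_d(b)$ for all $b\in M$ and all consistent $d$. A deterministic rule can choose its winner separately for each profile of ballots, so the optimal distortion is
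\[
D(m,k)=\sup_{\text{profiles}}\ \min_{a\in M}\ \dist(a).
\]

We now define our veto core. For an alternative $a$ and a nonempty set $S\subseteq M$, let
\[
R(a,S)=\{v\in N: a\succeq_v s\text{ for some }s\in S\},
\qquad
\nu(S)=\max_{\ell\in S}\ \Pr[\ell\succeq_v j\text{ for all }j\notin S].
\]
The voters in $R(a,S)$ are those whose ballots defend $a$ against $S$. Every other voter may prefer all of $S$ to $a$. The yardstick $\nu(S)$ is large if many voters place one and the same member of $S$ above everything outside $S$.

\begin{definition}\label{def:core}
Let $0\le\alpha<1$. An alternative $a$ is \textbf{$\alpha$-blocked} by a nonempty set $S\subseteq M$ if
\begin{itemize}
\item the coalition $T=N\setminus R(a,S)$ satisfies $\Pr[T]>1-\alpha$, and
\item $\nu(S)>\alpha$.
\end{itemize}
The \textbf{$\alpha$-veto core} consists of the alternatives that no set $\alpha$-blocks.
\end{definition}

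If $a\in S$ then $R(a,S)=N$, so a set never blocks its own members.

\subsubsection*{Role of the Yardstick}
In the proportional veto core relative to a distribution $\mu$, a coalition $T$ that prefers all of $S$ to $a$ blocks $a$ if $\mu(S)>1-\Pr[T]$. If $\mu$ is the distribution of first choices, then $\nu(S)\le\mu(S)$. For complete rankings, every block in Definition~\ref{def:core} is therefore also a proportional block.

We depart from the proportional definition in two ways. First, a voter counts towards the coalition unless her ballot shows otherwise, so membership in the core does not depend on how the ballots would be completed. Second, we use one coalition size and the smaller yardstick $\nu$. In return, every blocking set contains a member of the core, as we show next.

\section{Basic Properties}

We first locate members of the core, and then restate distortion in a form that mentions only the ballots.

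\subsection{Members of the Core}

\begin{proposition}\label{prop:inside}
Every set $S$ with $\nu(S)>\alpha$ contains a member of the $\alpha$-veto core.
\end{proposition}
\begin{proof}
Let $S'$ be an inclusion-minimal nonempty subset of $S$ with $\nu(S')>\alpha$, and let $\ell\in S'$ attain the maximum in $\nu(S')$. Suppose that $S''$ $\alpha$-blocks $\ell$, so that $\ell\notin S''$. If $S''$ contained an alternative outside $S'$, then $\Pr[R(\ell,S'')]\ge\nu(S')>\alpha$, contrary to the first blocking condition. Hence $S''\subsetneq S'$. Since $\nu(S'')>\alpha$, this contradicts minimality.
\end{proof}

An alternative that few voters list has high distortion, so we need a member of the core that is listed often.

\begin{corollary}\label{cor:listed}
The $\alpha$-veto core contains an alternative $\ell$ with $p(\ell)\ge\rho-\alpha$.
\end{corollary}
\begin{proof}
Take $a$ with $p(a)\ge\rho$. If $a$ is in the core, we are done. Otherwise some $S$ blocks $a$, and $S$ contains a core member $\ell$ by Proposition~\ref{prop:inside}. Every voter who lists $a$ but not $\ell$ is in $R(a,S)$. Thus $p(a)-p(\ell)\le\Pr[R(a,S)]<\alpha$.
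\end{proof}

\subsection{Testing Distortion}

A \emph{test} for $a$ is a vector $x\in\mathbb{R}^M$ with $\min_jx_j=0$ and $x_a=\max_jx_j>0$. Given a test, each voter has a \emph{gap} $g_v$ and a \emph{charge} $c_v$, defined by
\[
g_v=\min\{x_j: a\succeq_v j\},\qquad c_v=\max\{x_i-x_j: i\succeq_v j\}.
\]
Both lie in $[0,x_a]$. Taking $i=a$ shows that
\begin{equation}\label{eq:sum}
c_v\ge x_a-g_v.
\end{equation}
The next proposition is the known reduction to biased metrics \citep{CR22,SZ26}.

\begin{proposition}\label{prop:tests}
For $\lambda\ge0$, we have $\dist(a)\le1+2\lambda$ if and only if $\E[g]\le\lambda\,\E[c]$ for every test for $a$.
\end{proposition}
\begin{proof}[Proof sketch]
Think of $x_j$ as the distance from $j$ to a rival alternative $b$. The triangle inequality gives $d(v,a)-d(v,b)\le g_v$ and $c_v\le2d(v,b)$, and some consistent pseudometric makes both inequalities tight for all voters. Appendix~\ref{app:tests} has the complete proof.
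\end{proof}

\section{Algorithmic Results}

This section proves the upper bound, first with all ballots available and then with a sample of them.

\subsection{Fallback Inside the Core}

Fix a quota $\beta\in(0,1)$. Let $\depth(a)$ be the least $r\le k$ such that at least a $\beta$ fraction of the voters list $a$ in their first $r$ positions. If there is no such $r$, let $\depth(a)=\infty$.

\begin{algorithm}[ht]
\caption{Fallback inside the veto core}\label{alg:main}
\DontPrintSemicolon
\KwIn{Top-$k$ ballots over $m$ alternatives}
Set $\rho=k/m$ and $\lambda=\Lambda(\rho)$.\;
\eIf{$\rho\le\rho_0$}{Set $\alpha=0$ and $\beta=\rho$.\;}{Set $\alpha=1+\lambda-\lambda^2$ and $\beta=2-\lambda$.\;}
\Return a member of the $\alpha$-veto core of least depth for quota $\beta$\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
For all $1\le k\le m$, the winner of Algorithm~\ref{alg:main} has distortion at most $1+2\Lambda(k/m)$.
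\end{theorem}
\begin{proof}
Suppose that $0\le\alpha\le\beta$, $0<\beta<1$ and $\alpha+\beta\le\rho$. Lemma~\ref{lem:main} below shows that for every test for the winner, there are $t_1,\dots,t_4\ge0$ with
\begin{align}
\E[g]&\le t_1+(1-\alpha)t_2+(1-\beta)t_3+(2-\beta)t_4,\label{eq:gap}\\
\E[c]&\ge(1-\alpha)t_1+(1-\beta)t_2+\beta t_3+t_4.\label{eq:charge}
\end{align}
By Proposition~\ref{prop:tests}, it suffices to check the conditions on $\alpha$ and $\beta$, together with
\begin{equation}\label{eq:four}
\max\left\{\frac1{1-\alpha},\ \frac{1-\alpha}{1-\beta},\ \frac{1-\beta}{\beta},\ 2-\beta\right\}\le\lambda.
\end{equation}

Let $\rho\le\rho_0$. The conditions clearly hold. The four terms are $1$, $1/(1-\rho)$, $\lambda$ and $2-\rho$. For the second and the fourth, being at most $\lambda=(1-\rho)/\rho$ is equivalent to $\rho^2-3\rho+1\ge0$, which holds for $\rho\le\rho_0$. The first is smaller than the fourth.

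Let $\rho>\rho_0$. Then $\psi\le\lambda\le(1+\sqrt5)/2$ and $\lambda^2\ge3-\rho$. Hence $\alpha\ge0$, $0<\beta<1$, $\beta-\alpha=(\lambda-1)^2\ge0$ and $\alpha+\beta=3-\lambda^2\le\rho$. We have $1-\alpha=\lambda(\lambda-1)$ and $1-\beta=\lambda-1$, so the second and fourth terms equal $\lambda$. The first is at most $\lambda$ because $\lambda^2(\lambda-1)\ge1$ for $\lambda\ge\psi$. The third is $(\lambda-1)/(2-\lambda)$, which is at most $\lambda$ because $\lambda^2\le\lambda+1$.
\end{proof}

It remains to prove the lemma, which compares the winner $a$ with an arbitrary rival $b$. If $b$ is at least as deep as $a$, the comparison is direct. The harder case is a rival of smaller depth, which lost only because it was blocked. Here we use the blocking set itself. Most voters do not defend $b$ against this set, many voters defend $a$ against it, and it contains an alternative at least as deep as $a$.

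\begin{lemma}\label{lem:main}
Let $0\le\alpha\le\beta$, $0<\beta<1$ and $\alpha+\beta\le\rho$. Let $a$ be a member of the $\alpha$-veto core of least depth. For every test $x$ for $a$, there are $t_1,\dots,t_4\ge0$ satisfying \eqref{eq:gap} and \eqref{eq:charge}.
\end{lemma}
\begin{proof}
Fix $b$ with $x_b=0$, and let $x_{(1)}\le\dots\le x_{(m)}=x_a$ be the sorted entries of $x$. We use two facts, valid for each $q\le k$.
\begin{itemize}
\item[(F1)] If $v$ lists $a$ in her first $q$ positions, then $g_v\le x_{(q)}$. Indeed, at least $q$ alternatives have value at most $x_{(q)}$, and at most $q-1$ alternatives precede $a$.
\item[(F2)] If $v$ does not list $z$ in her first $q-1$ positions, then some $i\succeq_v z$ has $x_i\ge x_{(q)}$. Indeed, each of her first $q$ alternatives $i$ satisfies $i\succeq_v z$, and at most $q-1$ alternatives have value below $x_{(q)}$.
\end{itemize}
Let $r=\depth(a)$. By Corollary~\ref{cor:listed} and $\rho-\alpha\ge\beta$, we have $r\le k$. Let $F$ be the set of voters who list $a$ in their first $r$ positions, so $\Pr[F]\ge\beta$. For an alternative $z$ with $\depth(z)\ge r$, let $Q(z)$ be the set of voters who do not list $z$ in their first $r-1$ positions. Then $\Pr[Q(z)]\ge1-\beta$, and every $v\in F\cap Q(z)$ has $a\succeq_v z$.

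In each of two cases, we construct numbers $0\le\kappa\le\sigma\le x_a$ and sets of voters $P,Q,R$ such that
\begin{gather}
\Pr[P]\ge1-\alpha,\qquad \Pr[Q]\ge1-\beta,\qquad \Pr[R]\ge\alpha,\label{eq:masses}\\
g\le\kappa\text{ on }R,\qquad g\le\sigma\text{ on }F,\qquad c\ge\kappa\text{ on }P.\label{eq:common}
\end{gather}

\medskip\noindent\emph{Case A: $\depth(b)\ge r$.}
Let $\sigma=x_{(r)}$ and $Q=Q(b)$. By (F1), $g\le\sigma$ on $F$. By (F2) and $x_b=0$, and since $a\succeq_v b$ on $F\cap Q$,
\begin{equation}\label{eq:A}
c\ge\sigma\text{ on }Q,\qquad g=0\text{ on }F\cap Q.
\end{equation}
Let $\kappa$ be the largest $t\in[0,\sigma]$ with $\Pr[c\ge t]\ge1-\alpha$, and let $P=\{v:c_v\ge\kappa\}$. If $\kappa=\sigma$, take $R=F$.

If $\kappa<\sigma$, then maximality gives $\Pr[c\le\kappa]>\alpha$. Let $S=\{j:x_j\le\kappa\}$, which contains $b$. A voter with $c_v\le\kappa$ is not in $Q$, so she lists $b$. She lists no $j\notin S$ before $b$, since $x_j-x_b>\kappa$. Hence $\nu(S)>\alpha$. As $a$ is in the core, the set $R=R(a,S)$ has $\Pr[R]\ge\alpha$, and $g\le\kappa$ on $R$. So \eqref{eq:masses} and \eqref{eq:common} hold.

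\medskip\noindent\emph{Case B: $\depth(b)<r$.}
By the choice of $a$, the alternative $b$ is not in the core, so some set $S$ blocks it. By Proposition~\ref{prop:inside}, $S$ contains a core member $\ell$, and $\depth(\ell)\ge r$. Define
\begin{gather*}
P=N\setminus R(b,S),\qquad Q=Q(\ell),\qquad R=\{v\in R(a,S): v\text{ lists }a\},\\
\kappa=\min\Big\{x_{(k)},\ \max_{s\in S}x_s\Big\},\qquad \sigma=\max\{\kappa,x_{(r)}\}\le x_{(k)}.
\end{gather*}
If $a\notin S$, then $R=R(a,S)$, and $\Pr[R]\ge\alpha$ because $a$ is in the core and $\nu(S)>\alpha$. If $a\in S$, then $R\supseteq F$. Also $\Pr[P]>1-\alpha$ because $S$ blocks $b$. So \eqref{eq:masses} holds.

On $R$ we have $g\le\max_{s\in S}x_s$, and also $g\le x_{(k)}$ by (F1). On $F$ we have $g\le x_{(r)}\le\sigma$. A voter who does not list $b$ has $c_v\ge x_{(k)}\ge\sigma$ by (F2). A voter in $P$ who lists $b$ has $s\succeq_v b$ for all $s\in S$, and so $c_v\ge\kappa$. This proves \eqref{eq:common}. We also claim that
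\begin{equation}\label{eq:B}
c\ge\sigma-\kappa\text{ on }Q,\qquad c\ge\sigma\text{ on }P\cap Q,\qquad F\cap Q\subseteq R,\qquad g=0\text{ on }P\cap R.
\end{equation}
The first two claims are immediate if $\sigma=\kappa$. Otherwise $\sigma=x_{(r)}$ and $\kappa=\max_{s\in S}x_s\ge x_\ell$. By (F2), each $v\in Q$ then has some $i\succeq_v\ell$ with $x_i\ge\sigma$, which gives $c_v\ge\sigma-\kappa$. If moreover $v\in P$, then either she does not list $b$, or $i\succeq_v\ell\succeq_v b$. Both possibilities give $c_v\ge\sigma$.

The third claim holds because voters in $F\cap Q$ list $a$ and have $a\succeq_v\ell$. For the fourth, a voter in $P\cap R$ lists $a$ and has $a\succeq_v s$ for some $s\in S$. She cannot have $b\succeq_v a$, as that would put her in $R(b,S)$. Hence $a\succeq_v b$ and $g_v=0$.

\medskip\noindent\emph{Summing over voters.}
In both cases, set
\[
t_4=\min\{\kappa,\,x_a-\sigma\},\qquad t_1=\kappa-t_4,\qquad t_2=\sigma-\kappa,\qquad t_3=x_a-\sigma-t_4.
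\]
These numbers are nonnegative, and
\[
t_1+t_2+t_3+2t_4=x_a,\qquad t_1+t_3+t_4=\max\{\kappa,\,x_a-\sigma\}.
\]
By \eqref{eq:common}, every voter satisfies $g\le\kappa+(\sigma-\kappa)\one_{N\setminus R}+(x_a-\sigma)\one_{N\setminus F}$. Taking expectations gives $\E[g]\le(t_1+t_4)+(1-\alpha)t_2+(1-\beta)(t_3+t_4)$, which is \eqref{eq:gap}.

For the charges, let $h=\one_F+\one_Q$ in Case A and $h=\one_P+\one_R$ in Case B. In both cases $\E[h]\ge1$. So \eqref{eq:charge} follows once we show that every voter satisfies
\[
c\ \ge\ u:=t_1\one_P+t_2\one_Q+t_3\one_F+t_4h.
\]
By \eqref{eq:sum} and \eqref{eq:common}, we have $c\ge x_a-\sigma$ on $F$, $c\ge x_a-\kappa$ on $R$, $c\ge\kappa$ on $P$, and $c\ge x_a$ wherever $g=0$. The table below partitions the voters in each case and gives an upper bound on $u$ for each part. The entry for $F\setminus R$ uses $F\cap Q\subseteq R$.
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
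\toprule
Case A & Bound on $u$ & Case B & Bound on $u$\\
\midrule
$F\cap Q$ & $x_a$ & $P\cap R$ & $x_a$\\
$Q\setminus F$ & $\sigma$ & $R\setminus P$ & $x_a-\kappa$\\
$F\setminus Q$ & $\max\{\kappa\one_P,\,x_a-\sigma\}$ & $F\setminus R$ & $\max\{\kappa\one_P,\,x_a-\sigma\}$\\
$N\setminus(F\cup Q)$ & $\kappa\one_P$ & $N\setminus(F\cup R)$ & $\kappa\one_P+(\sigma-\kappa)\one_Q$\\
\bottomrule
\end{tabular}
\end{center}
Each entry is at most $c$, by the four bounds just listed together with \eqref{eq:A} or \eqref{eq:B}.
\end{proof}

We do not claim that the $\alpha$-veto core can be computed efficiently. However, an alternative of least distortion can be found in polynomial time by linear programming \citep{GKM17}, also for truncated ballots \citep{AFP22}. By Theorem~\ref{thm:upper}, that polynomial-time rule has distortion at most $1+2\Lambda(k/m)$.

\subsection{Sampled Ballots}

The guarantee survives if we consult only a random sample of the voters. There are infinitely many tests, but as in the sampling lemma of \citet{CGP+26}, the sample only has to preserve one witness for each bad alternative.

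\begin{theorem}
Let $\epsilon,\delta\in(0,1)$ and $\lambda=\Lambda(k/m)$. Run Algorithm~\ref{alg:main} on the ballots of $\tau\ge64\lambda\epsilon^{-2}\ln(2m/\delta)$ independent, uniformly random voters. With probability at least $1-\delta$, the winner has distortion at most $1+2(1+\epsilon)\lambda$ for the whole electorate.
\end{theorem}
\begin{proof}
Consider any $a$ with $\dist(a)>1+2(1+\epsilon)\lambda$. Before sampling, use Proposition~\ref{prop:tests} to fix a test with $G:=\E[g]>(1+\epsilon)\lambda\,\E[c]$, scaled so that $x_a=1$. Then $g$ and $c$ take values in $[0,1]$, and $G\ge1/2$ by \eqref{eq:sum} and $\lambda\ge1$. Let $C=G/((1+\epsilon)\lambda)$, so that $C\ge\E[c]$ and $C\ge1/(4\lambda)$.

Write $\hat g$ and $\hat c$ for the sample means. By the Chernoff bounds, the event $\hat g\le(1-\epsilon/4)G$ has probability at most $e^{-\epsilon^2\tau/64}$, and the event $\hat c\ge(1+\epsilon/2)C$ has probability at most $e^{-\epsilon^2\tau/(48\lambda)}$. Each probability is at most $\delta/(2m)$. If neither event occurs, then
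\[
\hat g>(1-\epsilon/4)(1+\epsilon)\lambda C\ge(1+\epsilon/2)\lambda C>\lambda\hat c.
\]
In that case $a$ has distortion above $1+2\lambda$ for the sample, and by Theorem~\ref{thm:upper} it does not win. A union bound over the alternatives completes the proof.
\end{proof}

\section{Lower Bounds}

We now construct profiles in which every alternative fails some test. It is convenient to use \emph{long profiles}, which are probability distributions over lists of length at least $k$. Gaps and charges are defined as before. We say that a test has \emph{ratio at least $\lambda$} if $\E[g]\ge\lambda\,\E[c]$.

\begin{lemma}\label{lem:long}
If every alternative in some long profile has a test of ratio at least $\lambda$, then $D(m,k)\ge1+2\lambda$.
\end{lemma}
\begin{proof}
We may assume $\lambda>0$. Let $0\le\lambda'<\lambda$. By \eqref{eq:sum}, $\E[g]$ and $\E[c]$ are not both zero, so each of the $m$ tests has $\E[g]>\lambda'\E[c]$. These strict inequalities survive a small perturbation that makes all probabilities rational, which gives a finite electorate. Cutting each list to length $k$ shrinks $\succeq_v$, so it does not decrease any gap or increase any charge. By Proposition~\ref{prop:tests}, every alternative then has distortion above $1+2\lambda'$.
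\end{proof}

All our constructions use the following test, which applies to an alternative that rarely beats some rival.

\begin{lemma}\label{lem:shadow}
If $\Pr[a\succeq_v b]\le\eta$ for some $b\ne a$, then $a$ has a test of ratio at least $2-p(a)-3\eta$.
\end{lemma}
\begin{proof}
Let $x_a=2$, $x_b=0$ and $x_j=1$ otherwise. A voter who does not list $a$ has $g_v=2$. Unless $a\succeq_v b$, a voter has $g_v\ge1$ and $c_v\le1$. So $\E[g]\ge2-p(a)-\eta$ and $\E[c]\le1+\eta$. The claim follows from $(2-p(a)-3\eta)(1+\eta)\le2-p(a)-\eta$.
\end{proof}

A \emph{rotating block} is a cyclically ordered set $K$ of at least two alternatives. Each voter either lists none of $K$, or lists all of $K$ in cyclic order from a uniformly random starting point. If $b$ is the predecessor of $a$ in $K$, then $a\succeq_v b$ only when $v$ starts at $a$. Hence Lemma~\ref{lem:shadow} applies to every member of $K$ with $\eta=1/|K|$.

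\subsection{Short and Medium Ballots}

We begin with the cyclic profile. The first of the two bounds below is due to \citet{Kempe20a}. The second shows that his bound stops being asymptotically tight at $\rho_0$.

\begin{proposition}\label{prop:cyclic}
For $k<m$, we have $D(m,k)\ge\max\{2/\rho-1,\ 5-2\rho-6/m\}$.
\end{proposition}
\begin{proof}
Let $M=N=\mathbb{Z}_m$, and let voter $i$ list $i,i+1,\dots,i+k-1$. Every $a$ has $p(a)=\rho$. The test that is $1$ at $a$ and $0$ elsewhere has $\E[g]=1-\rho$ and $\E[c]=\rho$. Moreover, Lemma~\ref{lem:shadow} applies with $b=a-1$ and $\eta=1/m$. Now use Lemma~\ref{lem:long}.
\end{proof}

The next profile has two parties. The favorites of each party are listed too rarely, and every other alternative does badly against the favorites of one party.

\begin{theorem}\label{thm:parties}
For $1/2\le\rho\le9/10$ and $0\le s\le1/2$,
\[
D(m,k)\ge1+2\min\left\{2-s,\ \frac{1-\rho+s}{1-s}\right\}-O(m^{-1/2}).
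\]
In particular, $D(m,k)\ge1+2\sqrt{3-\rho}-O(m^{-1/2})$ for $1/2\le\rho\le3/4$.
\end{theorem}
\begin{proof}
We may assume that $m$ is large. Let $L=\lfloor\sqrt m\rfloor$ and $h=\lfloor m/2\rfloor-L$, so that $h\le k\le2h$. Partition $M$ into rotating blocks $K_1,K_2$ of size at least $L$ and sets $M_1,M_2$ of size $h$. Consider the following long profile.
\begin{itemize}
\item For each $i\in\{1,2\}$, a voter belongs to party $i$ with probability $s$. She lists $K_i$, then $M_i$, and then $k-h$ uniformly random members of $M_{3-i}$.
\item With probability $1-2s$, a voter lists $k$ uniformly random members of $M_1\cup M_2$.
\end{itemize}
Each $a\in K_i$ has $p(a)=s$, so it has a test of ratio at least $2-s-3/L$.

Now let $a\in M_i$, and put $\rho'=k/(2h)=\rho+O(m^{-1/2})$. The probability that a voter is outside party $i$ and lists $a$ is $s(2\rho'-1)+(1-2s)\rho'=\rho'-s$. Use the test that is $0$ on $K_i$ and $1$ elsewhere. Members of party $i$ have $g_v=1$ and $c_v=0$, and voters who do not list $a$ have $g_v=1$. Hence $\E[g]\ge1-\rho'+s$ and $\E[c]\le1-s$. Lemma~\ref{lem:long} gives the first claim.

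For the second, let $\lambda=\sqrt{3-\rho}\ge3/2$ and $s=2-\lambda$. Then $1-\rho+s=\lambda^2-\lambda$ and $1-s=\lambda-1$, so both terms in the minimum equal $\lambda$.
\end{proof}

\subsection{Almost Complete Ballots}

When $k$ is close to $m$, most alternatives are listed by almost everyone, and the tests above do not rule them out. We arrange these alternatives in a chain along which support grows slowly. Early members of the chain do badly against the favorites of a single party, and later members do badly against their predecessors.

\begin{theorem}\label{thm:chain}
For all $k<m$, we have $D(m,k)\ge1+2\psi-\dfrac{12}{m-k}$.
\end{theorem}
\begin{proof}
The bound is trivial for $m-k\le2$. Otherwise let $L=\lfloor(m-k+1)/2\rfloor\ge2$ and $\eta=(\psi-1)/L$. Partition $M$ into a rotating block $K$ of size $L$ and alternatives $z_1,\dots,z_{m-L}$. Note that $m-L\ge L$. Consider the following distribution.
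\begin{itemize}
\item With probability $2-\psi$, a voter belongs to the party. She lists $K$ and then $z_1,\dots,z_{m-L}$.
\item For each $j\in\{1,\dots,L\}$, a voter has type $j$ with probability $\eta$. She lists $z_j,\dots,z_{m-L}$.
\end{itemize}
Every list has length at least $m-2L+1\ge k$. By Lemma~\ref{lem:long} and $L\ge(m-k)/2$, it suffices to give every alternative a test of ratio at least $\psi-3/L$. For members of $K$, this follows from Lemma~\ref{lem:shadow}.

Let $a=z_i$, and let $y=\eta\min\{i-1,L\}$ be the total probability of the types $j<i$. Suppose first that $y+\eta\le1-1/\psi$. Use the test that is $0$ on $K$ and $1$ elsewhere. Party members have charge $0$, and only types $j\le i$ have gap $0$. So $\E[g]\ge1-y-\eta\ge1/\psi$ and $\E[c]\le\psi-1=1/\psi^2$. The ratio is at least $\psi$.

Suppose next that $y+\eta>1-1/\psi$. Since $\eta\le(\psi-1)/2<1-1/\psi$, we have $i\ge2$. Use the test that is $0$ at $z_{i-1}$, is $2$ on $z_i,\dots,z_{m-L}$, and is $1$ elsewhere. Party members and types $j<i$ list $z_{i-1}$ before every alternative of value $2$, so their charge is at most $1$. Party members and types $j>i$ have gap $2$, and types $j<i$ have gap at least $1$. Therefore
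\[
\E[g]\ge2-y-2\eta,\qquad \E[c]\le2-(2-\psi)-y=\psi-y.
\]
The equation $\psi^3=\psi^2+1$ gives $\psi^2-2=(\psi-1)(1-1/\psi)$, and so
\[
(2-y-2\eta)-\psi(\psi-y)=(\psi-1)\Big(y-1+\frac1\psi\Big)-2\eta\ge-(\psi+1)\eta\ge-\frac3L.
\]
Since $y\le\psi-1$, we have $\psi-y\ge1$, and the ratio is at least $\psi-3/L$.
\end{proof}

\section{Interpretation of the Bounds}

We first compare the lower bounds with Theorem~\ref{thm:upper}, which justifies the last column of Table~\ref{tab:results}.

\begin{theorem}
Let $k<m$, and let $\Delta=1+2\Lambda(\rho)-D(m,k)$, which is nonnegative. If $\rho\le\rho_0$, then $\Delta=0$. If $1/2\le\rho\le3/4$, then $\Delta=O(m^{-1/2})$. If $\rho\ge\rho_1$, then $\Delta\le12/(m-k)$. In all other cases, $\Delta\le0.06+O(m^{-1/2})$.
\end{theorem}
\begin{proof}
The first three claims follow from Proposition~\ref{prop:cyclic}, Theorem~\ref{thm:parties} and Theorem~\ref{thm:chain}. In the remaining cases $\Lambda(\rho)=\sqrt{3-\rho}$, and we bound $\Delta/2$ up to an error of $O(m^{-1/2})$.

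For $\rho_0<\rho\le0.42$, Proposition~\ref{prop:cyclic} gives the bound $\sqrt{3-\rho}-(2-\rho)$. This increases with $\rho$, so it is at most $\sqrt{2.58}-1.58<0.03$. For $0.42<\rho<1/2$, we use $D(m,k)\ge D(m,\lceil m/2\rceil)$, which holds because a rule can ignore the ends of the ballots. Theorem~\ref{thm:parties} then gives the bound $\sqrt{2.58}-\sqrt{2.5}<0.03$.

For $3/4<\rho\le0.767$, Theorem~\ref{thm:parties} with $s=1/2$ gives the bound $\sqrt{3-\rho}-(3-2\rho)$. This increases with $\rho$, so it is at most $\sqrt{2.233}-1.466<0.03$. For $0.767<\rho<\rho_1$, Theorem~\ref{thm:chain} gives the bound $\sqrt{2.233}-\psi<0.03$.
\end{proof}

Theorem~\ref{thm:chain} also shows that $D(m,k)>3$ whenever $m-k\ge13$. Thus the last few positions of a ranking are essential for distortion $3$, however large $m$ is.

We now turn to the two conjectures. \citet{AFP22} conjecture that the perfect matching of \citet{GHS20} has an analogue for top-$k$ ballots that covers a $k/m$ fraction of the voters. They prove that this would imply $D(m,k)\le4m/k-1$.

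The polar metrics of \citet{SZ26} correspond to $0/1$ vectors $x$ with a single $1$ or a single $0$. Let $f(b)$ be the fraction of voters who list $b$ first. For $k<m$, the distortion of $a$ over polar metrics is $1+2\pi(a)$, where
\[
\pi(a)=\max\left\{\frac{1-p(a)}{p(a)},\ \max_{b\ne a}\frac{1-\Pr[a\succeq_v b]}{1-f(b)}\right\}.
\]
Their conjecture is that these metrics suffice to compute the worst case, that is, $D(m,k)=1+2\sup_{\text{profiles}}\min_a\pi(a)$.

\begin{corollary}
Both conjectures are false for $m=1000$ and $k=850$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:chain} gives $D(1000,850)>3.85$, whereas $4m/k-1<3.71$. This refutes the first conjecture. Since $1+2\sqrt2<3.83$, for the second it suffices to show that every profile has an alternative with $\pi\le\sqrt2$.

Suppose not, and take $a_0$ with $p(a_0)\ge0.85$. The first term of $\pi(a_0)$ is below $\sqrt2$, so some $a_1\ne a_0$ satisfies
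\begin{equation}\label{eq:polar}
1-\Pr[a_0\succeq_v a_1]>\sqrt2\,(1-f(a_1)).
\end{equation}
Using $\Pr[a_0\succeq_v a_1]\ge p(a_0)-p(a_1)$ and $f(a_1)\le p(a_1)$, we get $(1+\sqrt2)\,p(a_1)>\sqrt2-0.15>1$. So the first term of $\pi(a_1)$ is also below $\sqrt2$, and some $a_2\ne a_1$ satisfies
\[
1-f(a_1)\ge1-\Pr[a_1\succeq_v a_2]>\sqrt2\,(1-f(a_2)).
\]
Together with \eqref{eq:polar}, this gives $f(a_2)>1/2$. But then every term of $\pi(a_2)$ is at most $(1-f(a_2))/f(a_2)<1$, a contradiction.
\end{proof}

\section{Discussion}

Our bounds show what a longer ballot buys in the worst case. Until voters rank about $38\%$ of the alternatives, the optimal distortion falls as $2m/k-1$. It then falls slowly from $4.236$ to $3.931$. From about $85\%$ onward it stays there, until only a bounded number of alternatives is omitted.

Two parts of this picture remain open. The first is the exact limit for $\rho\in(\rho_0,1/2)$ and $\rho\in(3/4,\rho_1)$. Corollary~\ref{cor:listed} uses only the average length of the ballots, and one might sharpen it by weighting the voters. The second is the exact value when $m-k$ is a constant, including the largest number of omitted alternatives that always permits distortion $3$. This number lies between $1$ and $12$.

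We have considered only deterministic rules. With complete rankings, the optimal randomized distortion is known to within $0.013$ \citep{CFH+26}. It would be interesting to know whether it also jumps when a small fraction of each ranking is missing.

\appendix
\section{Deferred Proof of Proposition~\ref{prop:tests}}\label{app:tests}

\begin{proof}
Suppose that every test for $a$ has $\E[g]\le\lambda\,\E[c]$. Let $d$ be consistent and let $b\in M$. If $d(a,b)=0$, then $a$ and $b$ have the same cost. Otherwise $x_j=\min\{d(b,j),d(b,a)\}$ is a test for $a$. If $i\succeq_v j$, then
\[
d(b,i)\le d(v,b)+d(v,i)\le d(v,b)+d(v,j)\le2d(v,b)+d(b,j).
\]
Capping $d(b,i)$ and $d(b,j)$ at $d(b,a)$ preserves this inequality, so $c_v\le2d(v,b)$. If $a\succeq_v j$, then $d(v,a)\le d(v,j)\le d(v,b)+d(b,j)$, and also $d(v,a)\le d(v,b)+d(b,a)$. Hence $d(v,a)-d(v,b)\le g_v$. It follows that
\[
\cost_d(a)-\cost_d(b)\le\E[g]\le\lambda\,\E[c]\le2\lambda\cost_d(b).
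\]

Conversely, suppose that $\dist(a)\le1+2\lambda$, and let $x$ be a test for $a$. For a voter $v$ and an alternative $j$, define
\[
d(v,j)=c_v/2+\min\{x_i: j\succeq_v i\}.
\]
By transitivity of $\succeq_v$, these distances respect the ballots. The minimum lies between $\max\{0,x_j-c_v\}$ and $x_j$, so $d(v,j)\ge c_v/2$ and $|d(v,j)-x_j|\le c_v/2$. For all voters $v,w$ and alternatives $i,j$, we thus have
\[
d(v,j)\le c_v/2+x_j\le c_v/2+c_w/2+d(w,j)\le d(v,i)+d(w,i)+d(w,j).
\]
So in the complete bipartite graph on $N$ and $M$ with these lengths, no path with three edges is shorter than the edge joining its ends. By induction the same holds for every path from a voter to an alternative. Shortest-path distances therefore extend $d$ to a consistent pseudometric.

Take $b$ with $x_b=0$. Then $\cost_d(b)=\E[c]/2$ and $\cost_d(a)=\E[c]/2+\E[g]$. The inequality $\cost_d(a)\le(1+2\lambda)\cost_d(b)$ now reads $\E[g]\le\lambda\,\E[c]$.
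\end{proof}

\end{document}
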